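\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\wS}{\widetilde S}
\newcommand{\wR}{\widetilde R}

\title[Monomialization of purely inseparable extensions]{On local monomialization of purely inseparable extensions of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether an extension of two-dimensional regular local rings can be made monomial by blowing up along a valuation, when the extension of function fields is purely inseparable.

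The answer depends only on the degree that remains once Frobenius has been factored out. Local monomialization always holds if this degree is at most $p^2$. It fails, for suitable rings and a suitable valuation, in every extension for which this degree is at least $p^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}
Local monomialization is the analog, for morphisms, of Zariski's local uniformization. Cutkosky proved it in characteristic zero \cite{C1}. In positive characteristic, Cutkosky and Piltant proved it for separable extensions of surfaces along valuations without defect \cite{CP}, and Cutkosky later found a separable extension for which it fails \cite{C2}.

These results leave open the purely inseparable case. Such extensions have a special place in the resolution problem, since any valuation can be uniformized after one of them \cite{Te}. For surfaces, the case of degree $p$ follows from a theorem of Giraud \cite{Gi}. We know of no result, positive or negative, for simple extensions of higher degree. Here we settle the problem for all purely inseparable extensions of surfaces.
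\end{parrafo}

\begin{parrafo}{\bf Monomial extensions.}
Fix an algebraically closed field $k$ of characteristic $p>0$. All function fields have transcendence degree two over $k$. A \emph{local model} of a function field $L$ is a regular local ring, essentially of finite type over $k$, with quotient field $L$.

Let $K\subset L$ be a finite extension, and let $S$ be a local model of $L$ which dominates a local model $R$ of $K$. The extension $R\subset S$ is \emph{monomial} if there are regular systems of parameters $(u_i)$ of $R$ and $(x_j)$ of $S$, and units $\delta_i\in S$, such that
$$u_i=\delta_i\prod_j x_j^{a_{ij}},\qquad \det(a_{ij})\neq0 .$$
Let $\nu$ be a valuation of $L$ dominating $S$. A \emph{local monomialization} of $R\subset S$ along $\nu$ is a monomial extension $R'\subset S'$ of local models of $K$ and $L$, both dominated by $\nu$, with $R\subset R'$ and $S\subset S'$.
\end{parrafo}

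\begin{parrafo}{\bf The height of an extension.}
Assume now that $K\subset L$ is purely inseparable. Let $r$ be the largest integer with $K\subset L^{p^r}$. We define the \emph{height} $h$ of the extension by
$$[L^{p^r}:K]=p^h .$$
Thus $[L:K]=p^{2r+h}$. For example, $k(x^{p^h},y)\subset k(x,y)$ has height $h$.
\end{parrafo}

\begin{parrafo}{\bf The main result.}

\begin{theorem}\label{main}
Let $K\subset L$ be a finite purely inseparable extension of height $h$.
\begin{enumerate}
\item If $h\leq2$, then every extension of local models $R\subset S$ has a local monomialization along every valuation dominating $S$.
\item If $h\geq3$, then there are local models $R\subset S$ and a valuation dominating $S$ along which no local monomialization exists.
\end{enumerate}
\end{theorem}

The simplest example for (2) is given, at the origin, by
\begin{equation}\label{example}
u=x^{p^2},\qquad v=y^p+x^{p+1}.
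\end{equation}
Its degree $p^3$ is the least possible, by (1). Note that (2) applies to every extension of height at least three, including $k(x^{p^3},y)\subset k(x,y)$. So a map which is monomial on one pair of models can have higher models which cannot be monomialized.
\end{parrafo}

\begin{parrafo}{\bf On the case of height two.}
Here there is an intermediate field $M$ in which both $L^p$ and $K$ have index $p$. We bring each of them to Giraud's normal form. This gives a monomial extension, unless it gives one of the form
$$u=t^p,\qquad v=\delta z^p+\delta't^a,\qquad p\nmid a,$$
with $\delta$ and $\delta'$ units. We then compare $a/p$ with the two Farey parents of $\nu(z)/\nu(t)$. Either blowing up the source makes $v$ monomial, or we reach the same form with a smaller $a$.
\end{parrafo}

\begin{parrafo}{\bf On the counterexamples.}
As in \cite{CP} and \cite{C2}, we look for a shape of equations which is not monomial and which reappears after a fixed sequence of blowups. We find two such shapes, of degrees $p^3$ and $p^4$. Their error terms are allowed to have fractional exponents. This lets us reach the first shape inside any extension of odd height $h\geq3$, and the second inside any extension of even height $h\geq4$.
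\end{parrafo}

\section{Quadratic transforms and first reductions}

This section collects the facts on quadratic transforms that will be needed, and reduces the theorem to the case $r=0$.

\begin{parrafo}\label{facts}{\bf Quadratic sequences.}
Local models are two-dimensional unless stated otherwise, and by \emph{parameters} we mean a regular system of parameters. The value of an element $g$ at the closed point is written $g(0)$. We use three classical facts.
\begin{enumerate}
\item[(Q1)] A local model which dominates another local model of the same field is an iterated quadratic transform of it (\cite[Theorem 3]{Ab}).
\item[(Q2)] The union of an infinite sequence of quadratic transforms is a valuation ring with residue field $k$. In particular, a valuation ring with residue field $k$ is the union of the quadratic transforms, along it, of any local model it dominates (\cite[Lemma 12]{Ab}).
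\item[(Q3)] In such a sequence, any nonzero element of the first ring eventually becomes a unit times a monomial in parameters (embedded resolution of curves).
\end{enumerate}
\end{parrafo}

\begin{parrafo}\label{elem}{\bf Elementary transforms.}
Let $A$ have parameters $(u,v)$. Fix $j\geq1$ and $c\in k$, and set $v'=v/u^j-c$. Then $A[v']_{(u,v')}$ is obtained from $A$ by $j$ quadratic transforms, and it has parameters $(u,v')$. If $c\neq0$, we may replace $v'$ by its associate $u^j/v-c^{-1}$.
\end{parrafo}

\begin{parrafo}\label{toric}{\bf Toric transforms.}
Let $\nu$ be a valuation of rational rank one and residue field $k$ which dominates $A$, and let $(t,y)$ be parameters of $A$. Write $\nu(y)/\nu(t)=m/d$ in lowest terms. There are non-negative integers $d_i,m_i$ with
$$d=d_1+d_2,\qquad m=m_1+m_2,\qquad d_1m_2-d_2m_1=1 .$$
Define $x_1,x_2$ by $t=x_1^{d_1}x_2^{d_2}$ and $y=x_1^{m_1}x_2^{m_2}$, so that $\nu(x_1)=\nu(x_2)>0$. By Euclid's algorithm, the quadratic sequence of $A$ along $\nu$ contains a ring $A^\flat$ with parameters $(x_1,x_2)$.

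The next ring $A'$ in the sequence will be called the \emph{toric transform for $(t,y)$}. It has parameters $(\tau,w-w(0))$, where $\tau=x_1$ defines the last exceptional divisor and $w=x_2/x_1$ is a unit. We have
\begin{equation}\label{eqtoric}
t=\tau^dw^{d_2},\qquad y=\tau^mw^{m_2},\qquad dm_2-md_2=1 .
\end{equation}
\end{parrafo}

\begin{lemma}\label{up}
Let $R\subset S$ be monomial, and assume that $S$ dominates a quadratic transform $R_1$ of $R$. Then $R_1\subset S$ is monomial.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be as in the definition. The ideal $\m_RS$ is principal, so we may assume that $u_2/u_1\in S$. This is a unit times a monomial, and the monomial is not $1$ because the determinant is nonzero. Hence $(u_1,u_2/u_1)$ are parameters of $R_1$, and they give the same determinant.
\end{proof}

\begin{lemma}\label{red}
It suffices to prove Theorem \ref{main} when $K\not\subset L^p$. In this case $K=L^q(F)$, where $q=p^h$ and $F$ is any element of $K\setminus L^p$.
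\end{lemma}

\begin{proof}
The map $S\mapsto S^{p^r}=S\cap L^{p^r}$ identifies the local models of $L$ with those of $L^{p^r}$. Suppose that $\delta x_1^ax_2^b$, with $\delta$ a unit, lies in $S^{p^r}$. By unique factorization, $p^r$ divides $a$ and $b$, and $\delta\in S^{p^r}$. Therefore $R\subset S$ is monomial if and only if $R\subset S^{p^r}$ is. This proves the first claim.

If $K\not\subset L^p$, then $[L:K]=q$, and so $L^q(F)\subset K$. Complete $F$ to a $p$-basis $(x,F)$ of $L$. Then $L=L^q(F)(x)$ has degree at most $q$ over $L^q(F)$, which gives the equality.
\end{proof}

\section{Normal forms and the slope of a pair of subfields ($h\leq2$)}

We now prove the positive part of the theorem. Up to Proposition \ref{two}, $M$ is a function field and $\nu$ is a valuation of $M$ of rational rank one and residue field $k$. All local models are dominated by $\nu$.

\begin{definition}
Let $N=M^p(f)$ with $f\notin M^p$. Let $A$ be a local model of $M$, and let $t$ be a regular parameter of $A$.
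\begin{itemize}
\item $N$ is \emph{tangent} at $(A,t)$ if it contains $\delta t$ for some unit $\delta\in A$.
\item $N$ is \emph{transversal} at $(A,t)$ if it contains an element $y$ such that $(t,y)$ are parameters.
\end{itemize}
\end{definition}

\begin{remark}\label{rings}
If $(t,y)$ are parameters, then the monomials $t^iy^j$ with $0\leq i,j<p$ form a basis of $A$ over $A^p$. In the transversal case it follows that $A\cap N=A^p[y]$, which is a local model with parameters $(t^p,y)$. In the tangent case $A\cap N$ is a local model with parameters $(\delta t,y^p)$, and here $y$ is any element such that $(t,y)$ are parameters.
\end{remark}

\begin{lemma}\label{types}
Let $(t,y)$ be parameters of $A$. Assume that $N$ contains $\delta t^ay^b$, where $\delta$ is a unit and $(a,b)\not\equiv(0,0)$ modulo $p$. Let $A'$ be the toric transform for $(t,y)$. Then $N$ is tangent at $(A',\tau)$ if $p\nmid ad+bm$, and it is transversal otherwise.
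\end{lemma}

\begin{proof}
By (\ref{eqtoric}), the element equals $\delta\tau^{ad+bm}w^{ad_2+bm_2}$, and the two exponents are not both divisible by $p$. If $p\nmid ad+bm$, raise the element to a suitable power and divide by a power of $\tau^p$. Otherwise $N$ contains $g=\delta w^{ad_2+bm_2}$. As $\delta$ is constant modulo $\tau$, the elements $(\tau,g-g(0))$ are parameters.
\end{proof}

\begin{parrafo}{\bf Giraud's normal form.}
The main theorem of \cite{Gi} concerns a regular function $f$ on a smooth surface which is not a $p$-th power. It says that, after finitely many blowups of points, there is a normal crossings divisor $E$ with the following property: locally, $df$ is a monomial in the equations of $E$ times a nowhere vanishing section of $\Omega^1(\log E)$.
\end{parrafo}

\begin{lemma}\label{giraud}
Let $A_0\subset A_1\subset\cdots$ be a quadratic sequence along $\nu$. For $i\gg0$, let $t$ define the last exceptional divisor in $A_i$. Then either $N$ is tangent at $(A_i,t)$, or $N$ contains $t^\alpha y$ for some parameters $(t,y)$ and some integer $\alpha$.
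\end{lemma}

\begin{proof}
We may assume that $f\in A_0$. Take a ring $A$ of the sequence in which Giraud's theorem holds, with monomial $\mu$. Choose parameters $(x,y)$ which include the equations of $E$, and write
$$f=\sum_{0\leq i,j<p}f_{ij}^p\,x^iy^j .$$
The ideal $(\mu)$ is homogeneous for this decomposition of $A$, and it contains $x\partial_xf$ and $y\partial_yf$. Hence $f-f_{00}^p=\mu\varphi$, and $\varphi\, d\mu/\mu+d\varphi$ does not vanish in $\Omega^1(\log E)$ at the closed point.

So one of two things happens. Either $\varphi$ is a unit and $\mu$ is not a $p$-th power, or $\mu\varphi(0)$ is a $p$-th power and $\varphi-\varphi(0)$ is a parameter transversal to $E$. In both cases $N$ contains an element $\delta x^ay^b$ with $(a,b)\not\equiv(0,0)$, for suitable parameters.

This property passes to the quadratic transform, with the exceptional parameter as one of the two parameters. Indeed, this is clear if $\nu(x)\neq\nu(y)$, and otherwise it follows from Lemma \ref{types}. Finally, given $\delta t^ay^b\in N$, take a suitable power and divide by a $p$-th power. We obtain $\delta't$ if $p\mid b$, and $t^\alpha(\delta'y)$ if $p\nmid b$.
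\end{proof}

\begin{parrafo}{\bf Two subfields.}
Assume that $K\not\subset L^p$ and $h=2$, and set $M=KL^p$. Then $[L:M]=[M:K]=p$, and
$$N_1=L^p=M^p(f_1),\qquad N_2=K=M^p(f_2)$$
are two different subfields of $M$. In particular $df_1\wedge df_2\neq0$ in $\Omega^2_M$.

Fix $R\subset S$, dominated by the extension of $\nu$ to $L$. For a local model $A$ of $M$, set
$$R_A=A\cap N_2,\qquad S_A=(A\cap N_1)^{1/p}.$$
Then $R_A\subset A\subset S_A$. If $A$ contains $R$ and $S^p$, then $R\subset R_A$ and $S\subset S_A$.

A height one prime $\p$ of $A$ will be called a \emph{contact prime} if the two submodules $M df_i\cap\Omega^1_{A_\p}$ do not span $\Omega^1_{A_\p}$. There are finitely many such primes, and they depend only on $N_1$ and $N_2$.
\end{parrafo}

\begin{proposition}\label{two}
In this setting, $R\subset S$ has a local monomialization along $\nu$.
\end{proposition}

\begin{proof}
Fix a quadratic sequence in $M$ along $\nu$. By (Q2) we may assume that all its members contain $R$ and $S^p$. We may also assume that they all satisfy the conclusion of Lemma \ref{giraud} for $N_1$ and for $N_2$.

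Call a pair $(A,t)$ \emph{good} if $A$ is in this sequence, $t$ defines the last exceptional divisor, and there is no contact prime other than possibly $(t)$. To obtain a good pair, apply (Q3) to a nonzero non-unit lying in all contact primes, and then take a toric transform. If $(A,t)$ is good, then so is $(A',\tau)$ for the toric transform for any $(t,y)$.

\medskip
\noindent$\bullet$ {\bf Case A}: \emph{one of the two fields is tangent at some good pair $(A,t)$.}

Suppose first that the other field is tangent or transversal. By Remark \ref{rings}, both $A\cap N_1$ and $A\cap N_2$ have parameters which are, up to units, a power of $t$ and a power of one and the same $y$. So $R_A\subset S_A$ is monomial.

Otherwise the other field contains some $t^\alpha y$. Take the toric transform for $(t,y)$. The integers $d$ and $\alpha d+m$ are coprime. So by Lemma \ref{types} one field becomes tangent and the other becomes tangent or transversal, and we conclude as before.

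\medskip
\noindent$\bullet$ {\bf Case B}: \emph{neither field is tangent at any good pair.}

After a toric transform, Lemma \ref{types} lets us assume that $N_1$ is transversal. So $y_1\in N_1$ and $t^\alpha y_2\in N_2$, where $(t,y_1)$ and $(t,y_2)$ are both parameters. In the coordinates $(t,y_1)$,
$$d(t^\alpha y_2)\wedge dy_1=t^{\alpha-1}\big(\alpha y_2+t\,\partial_ty_2\big)\,dt\wedge dy_1 .$$
The factor in parentheses is not a unit. As the pair is good, it is a unit times $t^a$ for some $a\geq1$. Hence $p\mid\alpha$, and we may take $\alpha=0$. Thus
\begin{equation}\label{contact}
y_1\in N_1,\qquad y_2\in N_2,\qquad dy_2\wedge dy_1=(\text{unit})\cdot t^a\,\frac{dt}{t}\wedge dy_1 .
\end{equation}
Among all good pairs and all $y_1,y_2$ as in (\ref{contact}), choose those with $a$ minimal.

Modulo $y_1$, the derivative of $y_2$ has order $a-1$. Therefore $p\nmid a$, and the terms of $y_2$ modulo $y_1$ of degree less than $a$ are $p$-th powers. After subtracting them from $y_2$,
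\begin{equation}\label{slope}
y_2=\delta y_1+\delta't^a,\qquad \delta,\delta'\ \text{units}.
\end{equation}

Write $\nu(y_1)/\nu(t)=m/d$ in lowest terms. Since we are in Case B, Lemma \ref{types} gives $p\mid m$, say $m=pn$. In particular $m/d\neq a$. If $m/d>a$, then $\nu(y_2)=a\nu(t)$, and $N_2$ would become tangent in the toric transform for $(t,y_2)$. So $m/d<a$. Set
$$a'=ad-m>0 .$$

In the toric transform for $(t,y_1)$ we have $t^a/y_1\in(\tau)$ and $p\nmid m_2$. Let $y_i'$ be the element $y_i/\tau^m$ minus its value at the closed point. Then $y_i'\in N_i$, and $(\tau,y_i')$ are parameters. By (\ref{eqtoric}) and (\ref{contact}),
$$dy_2'\wedge dy_1'=(\text{unit})\cdot\tau^{-2m}t^ay_1\,\frac{d\tau}{\tau}\wedge\frac{dw}{w}
=(\text{unit})\cdot\tau^{a'}\,\frac{d\tau}{\tau}\wedge dy_1' .$$
The minimality of $a$ now gives $a'\geq a$.

Return to $A$. The ring $R_A$ has parameters $(t^p,y_2)$. The ring $S_A$ has parameters $(t,z)$, where $z^p=y_1$ and $\nu(z)/\nu(t)=n/d$. By \ref{toric}, the ring $(S_A)^\flat$ has parameters $(x_1,x_2)$ with
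$$t=x_1^{e_1}x_2^{e_2},\quad z=x_1^{n_1}x_2^{n_2},\quad d=e_1+e_2,\quad n=n_1+n_2,\quad e_1n_2-e_2n_1=1 .$$
Consider
$$t^a/z^p=x_1^{ae_1-pn_1}\,x_2^{ae_2-pn_2}.$$
The first exponent is positive, because $n_1/e_1<n/d<a/p$. For the second, the equality $dn_2-ne_2=1$ gives
$$n(ae_2-pn_2)=n_2a'-a\geq0 ,$$
since $n_2\geq1$ and $a'\geq a$. So $t^a/z^p$ lies in the maximal ideal of $(S_A)^\flat$. By (\ref{slope}), $y_2$ is then a unit times $z^p$. Hence $R_A\subset(S_A)^\flat$ is monomial.
\end{proof}

\begin{remark}
In $S_A$, equation (\ref{slope}) reads $y_2=\delta z^p+\delta't^a$. Removing $p$-th powers to reach it is the usual passage to a normal form, and $a/p$ is the slope of this equation in the terminology of \cite{BV}.
\end{remark}

\begin{theorem}\label{positive}
If $h\leq2$, then every extension $R\subset S$ has a local monomialization along every valuation $\nu$ dominating $S$.
\end{theorem}

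\begin{proof}
If the residue field of $\nu$ is not $k$, then $\nu$ is divisorial. Its valuation rings in $K$ and $L$ are local models of dimension one, and they form a monomial extension. So assume that the residue field is $k$.

Suppose that $\nu$ has rational rank two. By (Q3) there is a model $R'\supset R$ whose parameters $u_1,u_2$ have rationally independent values. By (Q2) and (Q3) there is a model $S'$, containing $S$ and $R'$, in which $u_1u_2$ is a unit times a monomial. The independence of the values makes the determinant nonzero.

Suppose finally that $\nu$ has rational rank one. By Lemma \ref{red} we may assume that $K\not\subset L^p$. The case $h=0$ is trivial, and the case $h=2$ is Proposition \ref{two}. For $h=1$ take $M=L$ and $N=K$. Lemmas \ref{giraud} and \ref{types} provide a model $A\supset S$ at which $K$ is tangent or transversal. Then $A\cap K\subset A$ is monomial by Remark \ref{rings}.
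\end{proof}

\section{Presentations that reproduce themselves ($h\geq3$)}

In this section we construct the infinite sequence of blowups which defines the valuation of the counterexample. Assume that $K\not\subset L^p$ and $h\geq3$, and write
$$p^h=p^nQ^2,\qquad n\in\{3,4\},\qquad Q\ \text{a power of}\ p\ \text{(possibly $1$)}.$$

\begin{parrafo}{\bf Presentations.}
Given local models $R\subset S$, set $\wR=R^{1/Q}$ and $\wS=S^{1/Q}$. Frobenius identifies the quadratic transforms of $\wR$ with those of $R$. A \emph{presentation} of $R\subset S$ is a system of parameters $(u,v)$ of $\wR$, viewed in $\wS$.

We write $O(g)$ for an unspecified element of $g\wS$. The inequalities $2p\geq p+2$ and $p^2\geq p+2$ will be used without comment.
\end{parrafo}

\begin{definition}
A presentation is \emph{of type $A_n$} if $S$ has parameters $(s,z)$, and there are polynomials $P,H,\Phi,\Gamma\in k[z]$, such that
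$$v=z^{p^2}+s^p\big(\Phi^p+s\Gamma+O(s^2)\big)$$
and the following holds.
\begin{itemize}
\item[$(A_3)$] $u=s^p\big(P^p+sH+O(s^2)\big)$, with $P(0)\neq0$ and $(\Gamma P^p-H\Phi^p)(0)\neq0$.
\item[$(A_4)$] $u=s^{p^2}\big(1+s^pP^p+s^{p+1}H+O(s^{p+2})\big)$, with $\Phi(0)\Gamma(0)\neq0$.
\end{itemize}

It is \emph{of type $B_n$} if $S$ has parameters $(x,y)$, and there are a unit $C\in S$ and elements $D,E,G\in\m_S$, such that
$$u=x^{p^2}\big(C^p+x^pD+O(x^{p+2})\big)$$
and the following holds.
\begin{itemize}
\item[$(B_3)$] $v=y^p+x^pG+O(x^{p+2})$, with $G\notin\m_S^2$.
\item[$(B_4)$] $v=y^{p^2}+x^{p^2}\big(E^p+x^pG+O(x^{p+2})\big)$, with $C_y^pG_y-E_y^pD_y\neq0$.
\end{itemize}
Here the subscript $y$ denotes the partial derivative, evaluated at the closed point.
\end{definition}

\begin{proposition}\label{start}
There are local models $R\subset S$ with a presentation of type $A_n$.
\end{proposition}

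\begin{proof}
{\bf STEP 1.} Write $K=L^q(F)$ as in Lemma \ref{red}, and let $(x,F)$ be a $p$-basis of $L$. After subtracting constants, $(x,F)$ are parameters of the local ring $S_0$ at a general point of a smooth model of $L$. The ring $S_0\cap K=S_0^q[F]$ has parameters $(F,x^q)$.

Set $e=p^nQ$, so that $eQ=q$, and define $y$ by
$$F=x^e(1+x^ey).$$
By \ref{elem}, $(x,y)$ are parameters of a transform of $S_0$. We have $F^Q/x^q-1=x^qy^Q$. Applying \ref{elem} twice gives transforms of $S_0\cap K$ with parameters $(F,x^qy^Q)$, and then $(F,y^Q)$. Taking $Q$-th roots, we obtain the presentation
$$u_0=x^{p^n}\big(1+O(x^{p^n})\big),\qquad v_0=y .$$

{\bf STEP 2, for $n=3$.} Pass to the transform with parameters $(s,z)$ given by
$$x=s,\qquad y=s^p(1+s\eta),\qquad \eta=1+z .$$
Set $u=y$ and $v_1=u^{p^2}/u_0-1=s^{p^2}\eta^{p^2}+O(s^{p^3})$. Since $p^3-p^2\geq p+2$,
$$v=v_1/u^p-1=z^{p^2}-s^p\eta^{p^2+p}+O(s^{p+2}).$$
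By \ref{elem}, $(u,v)$ is a presentation. It is of type $A_3$, with $P=1$, $H=\eta$, $\Phi=-\eta^{p+1}$ and $\Gamma=0$.

\medskip
{\bf STEP 2, for $n=4$.} Fix $\lambda\in k$ and take
$$x=s,\qquad y=s^{p^2}(1+s^p+s^{p+1}\eta),\qquad \eta=\lambda+z .$$
Set $u=y$ and
\begin{align*}
v_1&=u^{p^2}/u_0-1=s^{p^3}(1+s^{p^2}\eta^{p^2})+O(s^{p^4}),\\
v_2&=v_1/u^p-1=s^{p^2}(\eta^{p^2}-1-s^p\eta^p)+O(s^{2p^2}),\\
v&=v_2/u-(\lambda^{p^2}-1)\\
&=z^{p^2}+s^p(1-\eta-\eta^p)^p+s^{p+1}\eta(1-\eta^{p^2})+O(s^{p+2}).
\end{align*}
Again $(u,v)$ is a presentation. It is of type $A_4$ for all but finitely many $\lambda$.
\end{proof}

\begin{proposition}\label{AB}
Let $R\subset S$ have a presentation of type $A_n$. For $\mu\in k^*$, let $S'$ be the transform of $S$ with parameters $(x,\xi-\mu)$, where
$$z=x,\qquad s=x^p\xi .$$
For all but finitely many $\mu$, there is an iterated quadratic transform $R'\neq R$ of $R$ such that $R'\subset S'$ has a presentation of type $B_n$.
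\end{proposition}

\begin{proof}
The constant terms of $D$, $E$ and $G$ can always be removed, since $k$ is perfect. Indeed, a term $cx^p$ is absorbed by the $p$-th power next to it, and a term $cx^{p^2}$ is absorbed by $y^{p^2}$. This only adds multiples of $x$ to $C$, $E$ and $y$, so it does not affect derivatives along $x=0$.

\medskip
\noindent$\bullet$ {\bf Case $n=3$.} Set $\Psi=(\xi^{-1}+\Phi)/P$ and $\psi=\Psi(0)$. Then $(x,\Psi-\psi)$ are parameters of $S'$, and different values of $\mu$ give different values of $\psi$. We compute
\begin{align*}
u&=x^{p^2}\big((\xi P)^p+x^p\xi^{p+1}H+O(x^{2p})\big),\\
v/u-\psi^p&=(\Psi-\psi)^p+x^p\xi\,\Theta+O(x^{2p}),\qquad \Theta=(\Gamma-\Psi^pH)/P^p .
\end{align*}
By \ref{elem}, these two elements form a presentation.

We have $\partial_\xi(\xi\Theta)=\Theta$. As $\Gamma(0)$ and $H(0)$ are not both zero, $\Theta(0)\neq0$ for all but at most one $\psi$. For such $\psi$ the presentation is of type $B_3$.

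\medskip
\noindent$\bullet$ {\bf Case $n=4$.} Set $\Psi=\xi^{-1}+\Phi$, and assume that $\psi=\Psi(0)\neq0$. Then $v=s^p(\Psi^p+s\Gamma+O(s^2))$, and hence
\begin{align*}
v&=x^{p^2}\big(C^p+x^pD+O(x^{2p})\big),\\
v^p/u-\psi^{p^2}&=(\Psi-\psi)^{p^2}+x^{p^2}\big(E^p+x^pG+O(x^{2p})\big),
\end{align*}
where
$$C=1+\xi\Phi,\quad D=\xi^{p+1}\Gamma,\quad E=\xi(\Gamma-\Psi^pP),\quad G=-\xi^{p+1}\Psi^{p^2}H .$$
These two elements form a presentation, and $C(0)=\mu\psi\neq0$.

Up to a nonzero factor, the determinant in $(B_4)$ may be computed with $\partial_\xi$. It equals
$$-\mu^p\Big(\Phi(0)^pH(0)\psi^{p^2}+\Gamma(0)\big(\Gamma(0)-\psi^pP(0)\big)^p\Big).$$
The expression in parentheses is a polynomial in $\psi$ with constant term $\Gamma(0)^{p+1}\neq0$. So the presentation is of type $B_4$ for all but finitely many $\mu$.
\end{proof}

\begin{proposition}\label{BA}
Let $R\subset S$ have a presentation of type $B_n$. For $\lambda\in k^*$, let $S'$ be the quadratic transform of $S$ with parameters $(s,z)$, where
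$$x=s,\qquad y=s\eta,\qquad \eta=\lambda+z .$$
For all but finitely many $\lambda$, there is an iterated quadratic transform $R'\neq R$ of $R$ such that $R'\subset S'$ has a presentation of type $A_n$.
\end{proposition}

\begin{proof}
Multiply $u$ by a constant so that $C(0)=1$. Let $c,d,e,g\in k[\eta]$ be the linear parts of $C,D,E,G$, evaluated at $(1,\eta)$. These polynomials have degree at most one, and
$$u=s^{p^2}\big(1+s^pc^p+s^{p+1}d+O(s^{p+2})\big).$$

\noindent$\bullet$ {\bf Case $n=3$.} Here $g\neq0$. Take the presentation
\begin{align*}
v&=s^p\big(\eta^p+sg+O(s^2)\big),\\
v^p/u-\lambda^{p^2}&=z^{p^2}+s^p\big((g-\eta^pc)^p-s\eta^{p^2}d+O(s^2)\big).
\end{align*}
It has the shape of $(A_3)$, with $P=\eta$ and $H=g$, and
$$\Gamma P^p-H\Phi^p\equiv-g^{p+1}\pmod{\eta^{p^2}}.$$
Since $p+1<p^2$, this is a nonzero polynomial in $\eta$. So it vanishes at only finitely many $\lambda$.

\medskip
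\noindent$\bullet$ {\bf Case $n=4$.} Take the presentation formed by $u$ and
$$v/u-\lambda^{p^2}=z^{p^2}+s^p\big((e-\eta^pc)^p+s(g-\eta^{p^2}d)+O(s^2)\big).$$
The condition in $(B_4)$ implies $(c,e)\neq(0,0)$ and $(d,g)\neq(0,0)$. By comparing degrees, $\Phi=e-\eta^pc$ and $\Gamma=g-\eta^{p^2}d$ are nonzero polynomials in $\eta$. So they vanish at only finitely many $\lambda$.
\end{proof}

\section{Failure of normal crossings and proof of Theorem \ref{main}}

It remains to check that no pair of rings met along the previous construction is monomial.

\begin{parrafo}{\bf A test for normal crossings.}
We say that $w\in\wS$ has \emph{normal crossings} in $S$ if $w^Q$ is a unit times a monomial in some parameters of $S$. This property passes to factors of $w$, and it is preserved by quadratic transforms of $S$. If $R\subset S$ is monomial, then $\wR$ has parameters $(w_1,w_2)$ whose product has normal crossings.

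Given parameters $(x,y)$ of $S$, we expand the elements of $\wS$ in $k[[x^{1/Q},y^{1/Q}]]$. Initial forms are taken with respect to the total degree.
\end{parrafo}

\begin{lemma}\label{test}
Let $m$ be a power of $p$. Let $w\in\wS$ have initial form $y^m$, and assume that $w$ has normal crossings. Then no monomial $x^iy^j$ with $j<m$ and $i+j\leq2m$ occurs in $w$, except possibly $x^{2m}$.
\end{lemma}

\begin{proof}
The initial form has only one linear factor. So $w=\delta x_1^m$, where $\delta$ is a unit of $\wS$ and $x_1\in y+\m_S^2$. As $m$ is a power of $p$, the element $x_1^m$ is congruent modulo $y^m$ to a multiple of $x^{2m}$. The same then holds for $w$.
\end{proof}

\begin{proposition}\label{notB}
Let $R\subset S$ have a presentation $(u,v)$ of type $B_n$. Then $\m_RS$ is not principal, and no product of two parameters $w_1,w_2$ of $\wR$ has normal crossings in $S$.
\end{proposition}

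\begin{proof}
The initial forms of $u$ and $v$ are coprime and non-constant, so neither element divides the other. This proves the first claim. For the second, note that one of $w_1,w_2$ is a unit times $w=v+\beta u$, with $\beta\in\wR$.

If $n=3$, then $w=y^p+x^pG+O(x^{p+2})$. It contains $x^{p+1}$ or $x^py$, and Lemma \ref{test} applies with $m=p$.

If $n=4$, then the initial form of $w$ is $y_1^{p^2}$, where $y_1=y+cx$ for some $c\in k$. Moreover $(\beta-\beta(0))u$ lies in $x^{p^2}(x^{p^2},y_1^{p^2})\wS$. So, in the coordinates $(x,y_1)$, the coefficients of $x^{p^2}y_1^p$ and of $x^{p^2+p}y_1$ in $w$ are
$$E_y^p+\beta(0)C_y^p\qquad\text{and}\qquad G_y+\beta(0)D_y .$$
By $(B_4)$ they are not both zero. Lemma \ref{test} applies with $m=p^2$.
\end{proof}

\begin{proposition}\label{notA}
Let $R\subset S$ have a presentation $(u,v)$ of type $A_n$. Let $S^\flat$ be the transform of $S$ with parameters $(z,\sigma)$, where $s=z^{p-1}\sigma$. Then $\m_RS^\flat$ is not principal, and no product of two parameters $w_1,w_2$ of $\wR$ has normal crossings in $S^\flat$.
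\end{proposition}

\begin{proof}
Both $u$ and $v$ are divisible by $z^{p^2-p}$. The initial form of $v/z^{p^2-p}$ is $(z+\Phi(0)\sigma)^p$. That of $u/z^{p^2-p}$ is $P(0)^p\sigma^p$ if $n=3$, and it is a non-constant monomial in $z,\sigma$ if $n=4$. In both cases the two forms are coprime, which proves the first claim.

Assume now that $w_1w_2$ has normal crossings in $S^\flat$.

\medskip
\noindent$\bullet$ {\bf Case $n=3$.} The initial form of $w_i$ is $z^{p^2-p}\ell_i^p$, where $\ell_1$ and $\ell_2$ are independent linear forms. The initial form of $w_1w_2$ has at most two distinct linear factors, so one of the $\ell_i$ is proportional to $z$. The corresponding $w_i$ is a unit times
$$w=v+\beta u,\qquad \beta\in\wR,\qquad \beta(0)=-\Phi(0)^p/P(0)^p .$$

The polynomial $\Phi^p+\beta(0)P^p$ is divisible by $z^p$, and $(\beta-\beta(0))u\in s^p(s^p,z^{p^2})\wS$. Hence
$$w\equiv z^{p^2}+\gamma s^{p+1}\pmod{(s^pz^p,\ s^{p+1}z,\ s^{p+2})\wS},$$
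where $\gamma=\Gamma(0)+\beta(0)H(0)$ is nonzero by $(A_3)$. In $S^\flat$ the three generators of this ideal are multiples of $z^{p^2}\sigma$. Therefore
$$w=z^{p^2-1}\big(\delta z+\gamma\sigma^{p+1}\big),\qquad\delta\ \text{a unit}.$$
The initial form of $w$ is a power of $z$, and $z$ divides $w$. So normal crossings would force $w$ to be a unit times a power of $z$. This is impossible, as $\gamma\neq0$.

\medskip
\noindent$\bullet$ {\bf Case $n=4$.} One of the $w_i$ is a unit times $w=v+\beta u$, and here $\beta u=O(s^{p+2})$. Set $y=z+\sigma\Phi$. Since $\Phi(0)\neq0$, the elements $(z,y)$ are parameters of $S^\flat$. We have
$$w/z^{p^2-p}=y^p+z^{p-1}\sigma^{p+1}\Gamma+O(z^{2p-2}\sigma^{p+2}).$$
In the coordinates $(z,y)$, the part of degree $2p$ is
$$\Gamma(0)\Phi(0)^{-p-1}\,z^{p-1}(y^p-z^p)(y-z).$$
It contains $z^{2p-1}y$, which contradicts Lemma \ref{test} with $m=p$.
\end{proof}

\begin{theorem}\label{negative}
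Let $R\subset S$ have a presentation of type $A_n$ or $B_n$. Then there is a valuation $\nu$ dominating $S$ along which $R\subset S$ has no local monomialization.
\end{theorem}

\begin{proof}
Apply Propositions \ref{AB} and \ref{BA} alternately. This gives extensions $R^{(i)}\subset S^{(i)}$ for $i\geq0$, starting with $R\subset S$, whose types alternate between $A_n$ and $B_n$. By (Q2), the union of the $S^{(i)}$ is the ring of a valuation $\nu$ with residue field $k$.

Suppose that $R'\subset S'$ is a local monomialization along $\nu$. By (Q1), $R'$ and $S'$ belong to the quadratic sequences of $R$ and $S$ along $\nu$. The passage from type $B_n$ to type $A_n$ is a single quadratic transform of the larger ring. The passage from $A_n$ to $B_n$ consists of $p$ quadratic transforms, the last of which starts from $(S^{(i)})^\flat$. So for some $i$ one of the following holds:
\begin{itemize}
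\item $S'=S^{(i)}$, and the type is $B_n$;
\item $S^{(i)}\subset S'\subset(S^{(i)})^\flat$, and the type is $A_n$.
\end{itemize}

By Propositions \ref{notB} and \ref{notA}, the ideal $\m_{R^{(i)}}S'$ is not principal. Hence $S'$ does not contain the quadratic transform of $R^{(i)}$, and so $R'\subset R^{(i)}\subset S'$.

Repeated use of Lemma \ref{up} shows that $R^{(i)}\subset S'$ is monomial. Thus $(R^{(i)})^{1/Q}$ has parameters whose product has normal crossings in $S'$. In the second case this product also has normal crossings in $(S^{(i)})^\flat$. This contradicts Proposition \ref{notB} or Proposition \ref{notA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{positive}. Part (2) follows from Lemma \ref{red}, Proposition \ref{start} and Theorem \ref{negative}.
\end{proof}

\begin{remark}
The equations (\ref{example}) form a presentation of type $B_3$, with $Q=1$, $C=1$, $D=0$ and $G=x$. The extension is purely inseparable, because $y^{p^3}=v^{p^2}-u^{p+1}$.
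\end{remark}

\begin{remark}
For $h=2$, the monomialization cannot in general be achieved for all valuations at once. Consider the finite map
$$(t,z)\longmapsto(t^p,\ z^p+t^{p+1}).$$
At each closed point of $t=0$, any system of parameters of the target has a member which, up to a unit, has initial form $y^p$ with $y$ transversal to $t$, and contains the monomial $t^{p+1}$. By Lemma \ref{test} the map is not monomial at any of these points. Finitely many blowups of source and target leave almost all of them unchanged.
\end{remark}

\end{document}
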